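\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Smooth density of the supremum of nonlinear SPDEs]{Smoothness and Gaussian bounds for the density of the supremum of nonlinear SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\partial_tu=-\kappa\,\partial_x^4u+\rho\,\partial_x^2u+b(u)+\sigma(u)\dot W
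\]
on the unit interval, driven by space-time white noise. Karali, Stavrianidi, Tzirakis and Zoubouloglou showed that the supremum of $u$ has a density when $\sigma$ is bounded and uniformly elliptic and the initial datum is regular near a maximizer. We prove that, for smooth coefficients, the density is infinitely differentiable at every level which exceeds the initial and boundary values and at which $\sigma$ does not vanish. This holds for the supremum over any compact set and for any continuous initial datum. For Lipschitz coefficients with $\sigma$ bounded and uniformly elliptic, we show that the density is H\"older continuous and obeys two-sided Gaussian bounds, and that the maximizer is unique. The bounds include those of Dalang and Pu for the linear equation on small rectangles at time zero. Finally, we find the critical H\"older exponent of the initial datum below which the law of the supremum can have an atom.
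\end{abstract}

\keywords{Stochastic heat equation, Malliavin calculus, supremum of a random field, smooth density, Gaussian bounds}
\subjclass{Primary 60H15; Secondary 60H07, 60G60, 60G70}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity of the law of the supremum of the solution to
\begin{equation}\label{spde}
\cL u=b(u)+\sigma(u)\dot W,\qquad \cL:=\partial_t+\kappa\,\partial_x^4-\rho\,\partial_x^2,
\end{equation}
on $Q:=[0,T]\times[0,1]$. Here $\dot W$ is a space-time white noise and the initial datum $u_0\in C([0,1])$ is deterministic. We treat the three regimes of \cite{KSTZ}:
\begin{enumerate}[label=(\roman*)]
\item $\kappa=0$, $\rho=1$, with $u=0$ at $x=0,1$ (and $u_0(0)=u_0(1)=0$);
\item $\kappa=0$, $\rho=1$, with $\partial_xu=0$ at $x=0,1$;
\item $\kappa=1$, $\rho\ge0$, with $\partial_xu=\partial_x^3u=0$ at $x=0,1$.
\end{enumerate}
The first two are stochastic heat equations, and the third contains the linearized Cahn--Hilliard equation. Put $q=2$ in Regimes (i) and (ii), $q=4$ in Regime (iii), and
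\[
\gamma:=(q-1)/2\in\{1/2,\,3/2\}.
\]
The Green's function is
\[
\cG_t(x,y)=\sum_le^{-\lambda_lt}\mathsf e_l(x)\mathsf e_l(y),\qquad \lambda_l=\kappa\pi^4l^4+\rho\pi^2l^2,
\]
where $\mathsf e_l=\sqrt2\sin(l\pi\cdot)$, $l\ge1$, in Regime (i), and $\mathsf e_0=1$, $\mathsf e_l=\sqrt2\cos(l\pi\cdot)$ otherwise. The mild solution is $u=w+v$, with $w(t,x):=\int_0^1\cG_t(x,y)u_0(y)\,dy$ and
\[
v(t,x):=\int_0^t\!\!\int_0^1\cG_{t-t'}(x,y)\big[b(u(t',y))\,dy\,dt'+\sigma(u(t',y))\,W(dy,dt')\big].
\]

\subsection{Main results and assumptions}

The first assumption below is always in force. The other two are imposed only where stated.

\begin{assumption}\label{lip}
The functions $b$ and $\sigma$ are Lipschitz continuous.
\end{assumption}
\begin{assumption}\label{smooth}
The functions $b$ and $\sigma$ are $C^\infty$, with bounded derivatives of every order $k\ge1$.
\end{assumption}
\begin{assumption}\label{ell}
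There is $C_\sigma\ge 1$ such that $C_\sigma^{-1}\le\sigma\le C_\sigma$.
\end{assumption}

Let $\Gamma$ be the set on which the values of $u$ are prescribed: $\{t=0\}$, together with $\{x=0\}\cup\{x=1\}$ in Regime (i). We measure the distance to $\Gamma$ by $d(t,x):=\min(t^{1/2},x,1-x)$ in Regime (i) and by $d(t,x):=t^{1/q}$ otherwise. Throughout, $K\subset Q$ is a compact set not contained in $\Gamma$, and
\[
M_K:=\max_Ku,\qquad m_K:=\max_{K\cap\Gamma}w\quad(\max\emptyset:=-\infty).
\]
Thus $m_K$ is deterministic, $M_K\ge m_K$, and $m_Q=\max u_0$.

\begin{theorem}\label{thmA}
Let $U_K:=\{y>m_K:\sigma(y)\ne0\}$.
\begin{enumerate}[label=(\alph*)]
\item The law of $M_K$ is absolutely continuous on $U_K$.
\item Under Assumption \ref{smooth}, it has a $C^\infty$ density on $U_K$.
\end{enumerate}
\end{theorem}

The theorem applies, for example, to the parabolic Anderson model $\sigma(u)=u$. The next result needs no smoothness of the coefficients. For $z_0=(t_0,x_0)\in\Gamma\cap Q$, set
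\[
Q_R(z_0):=\{(t,x)\in Q:|t-t_0|\le R^q,\ |x-x_0|\le R\}.
\]

\begin{theorem}\label{thmB}
Suppose that Assumption \ref{ell} holds.
\begin{enumerate}[label=(\alph*)]
\item On $(m_K,\infty)$, the law of $M_K$ has a locally H\"older continuous density $f_K$. For every $y_0>m_K$ there are $c,C>0$ such that
\[
c\,e^{-Cy^2}\le f_K(y)\le C\,e^{-cy^2},\qquad y\ge y_0.
\]
If $K\cap\Gamma=\emptyset$, these bounds hold on all of $\RR$.
\item Let $u_0\equiv0$, $0<R\le1$ and $K\subset Q_R(z_0)$. Then, for $y\ge R^\gamma$,
\[
f_K(y)\le CR^{-\gamma}\exp(-cy^2/R^{2\gamma}).
\]
If also $\max_Kd\ge R/2$, then $f_K(y)\ge cR^{-\gamma}\exp(-Cy^2/R^{2\gamma})$ for these $y$. The constants do not depend on $K$, $R$ or $z_0$.
\item Almost surely on $\{M_K>m_K\}$, the maximum of $u$ over $K$ is attained at exactly one point.
\end{enumerate}
\end{theorem}

Under Assumption \ref{ell}, the only possible singular part of the law is therefore an atom at $m_K$. Our last theorem examines this atom for $K=Q$.

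\begin{theorem}\label{thmC}
Suppose that Assumption \ref{ell} holds, and let $m:=\max u_0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\PP(M_Q=m)=0$ if
\begin{equation}\label{noatom}
\liminf_{z\in Q\setminus\Gamma,\ d(z)\to0}\ \frac{m-w(z)}{d(z)^\gamma}<+\infty .
\end{equation}
This condition holds if $m-u_0(x)\le C|x-x^*|^\gamma$ for some $x^*\in[0,1]$ and all $x$. In Regime (i) it also holds whenever $m=0$.
\item We have $\PP(M_Q=m)>0$ if
\begin{equation}\label{atom}
\lim_{t\downarrow0}\ \frac{m-\max_xw(t,x)}{t^{\gamma/q}\sqrt{\log(1/t)}}=+\infty .
\end{equation}
For every noninteger $\alpha\in(0,\gamma)$, this condition holds for some $u_0\in C^\alpha([0,1])$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorems 1.3 and 1.5]{KSTZ}, absolute continuity of $M_Q$ is proved when $u_0$ is locally $C^\alpha$ (for $q=2$) or $C^{1,\alpha}$ (for $q=4$) near a maximizer, with $\alpha>1/2$. By Theorem \ref{thmC}, the endpoint $\alpha=1/2$ suffices and no smaller exponent does. The condition $\sigma(y)\neq0$ in Theorem \ref{thmA} cannot be dropped either: in Regime (ii), if $u_0\equiv0$, $b\equiv1$ and $\sigma=0$ on $[0,T]$, then $M_Q=T$. We do not close the logarithmic gap between \eqref{noatom} and \eqref{atom}, and we do not determine the best H\"older exponent in Theorem \ref{thmB}.
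\end{remark}

\subsection{Literature review and proof technique}

For a point value of the stochastic heat equation, absolute continuity is due to Pardoux and Zhang \cite{PZ}, and smoothness of the density to Bally and Pardoux \cite{BP} and Mueller and Nualart \cite{MN}. A supremum is in general only once Malliavin differentiable. Nualart and Vives \cite{NV} showed that this can suffice for absolute continuity. Smooth densities are known for the suprema of the Brownian sheet \cite{FN}, of fractional Brownian motion \cite{LN}, and of diffusions with commuting vector fields \cite{HK}. An atom at the left end of the support is a familiar feature of Gaussian suprema \cite{Ts}.

Three papers are closest to this one. For the linear heat equation with $u_0\equiv0$, Dalang and Pu \cite{DP} proved smoothness and the upper bound of Theorem \ref{thmB}(b) for rectangles touching $\{t=0\}$. Dalang, Nualart and Pu \cite{DNP} bounded the joint density of a point value of the nonlinear solution and a supremum of increments of the \emph{linear} solution. We do not consider joint densities. The supremum of the nonlinear solution was first treated by Karali, Stavrianidi, Tzirakis and Zoubouloglou \cite{KSTZ}, who proved absolute continuity under Assumptions \ref{lip} and \ref{ell}. They leave open both density estimates of the kind in \cite{DP} and the uniqueness of the maximizer.

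The smoothness criterion of \cite{FN} asks for a direction $h$ along which the derivative of the supremum is a smooth random variable. With additive noise, one can choose $h$ so that $\langle Du(z),h\rangle=1$ wherever the maximum may occur. With multiplicative noise, $\langle Du,h\rangle$ solves an equation that is itself driven by $\dot W$, and this choice is not available.

We construct instead a direction for which $\langle Du(z),h\rangle-1$ is bounded, up to a small loss, by $M_K-u(z)+\eps$. It is assembled from splines on all scales, placed only where $u$ is close to its maximum. A counting argument shows that there are very few such places. As a result, any fixed number of integrations by parts costs an arbitrarily small power of $1/\eps$. Balancing an approximation error against the cost of regularization is an idea from \cite{FP,BC}. The gain here is that the power is arbitrarily small.

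Theorem \ref{thmB} rests on translating $u$ approximately, by a feedback control and Girsanov's theorem. This is a generalized coupling in the sense of \cite{KS}. It was applied to stochastic heat equations in \cite{Han}; see also \cite{AJM} for Girsanov shifts of this equation. We use it to compare the masses that the law of $M_K$ gives to adjacent intervals. The lower bounds also use a quantitative form of the classical argument that the support of a Malliavin differentiable variable is connected \cite[Section 2.1]{Nu}.

\subsection{Notation}

We continue $W$ and $u$ to $\bar Q:=[0,T+1]\times[0,1]$, use continuous versions, and work with the completed filtration $(\mathcal F_t)$ of $W$. Let $\cH:=L^2(\bar Q)$, with norm $|\cdot|_\cH$, and let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. For $z=(t,x)$, define $G_z\in\cH$ by $G_z(t',y):=\cG_{t-t'}(x,y)\one_{t'<t}$, and write
\[
G*(X+X'\dot W)(z):=\langle G_z,X\rangle+\int G_zX'\,dW .
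\]
In Regimes (ii) and (iii), functions of $x$ are extended to be even and $2$-periodic. Constants $c,C$ may change between occurrences.

\subsection{Organization of the paper}

Section \ref{sec2} collects known tools and kernel estimates. Section \ref{sec3} describes how $u$ responds to perturbations of the noise. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Elements of Malliavin calculus}

We follow \cite{Nu} for the derivative $D$, the divergence $\delta$ and the norms $\|\cdot\|_{k,p}$, with $\|\cdot\|_{0,p}=\|\cdot\|_p$. The operator $\delta:\DD^\infty(\cH)\to\DD^\infty$ is continuous, and
\[
\E\langle DF,h\rangle=\E[F\delta(h)],\qquad\delta(Fh)=F\delta(h)-\langle DF,h\rangle .
\]
The derivative is local: if $F=0$ on an event, then $DF=0$ almost surely on that event. Hence an identity in $\DD^\infty$ that holds on an event may be differentiated there.

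Let $X,X'$ be predictable, $f\in\cH$ and $p\ge2$. The Burkholder and Minkowski inequalities, together with the rule $D\int X'dW=X'+\int DX'\,dW$, give
\begin{equation}\label{bdg}
\Big\|\langle f,X\rangle+\int fX'\,dW\Big\|_{k,p}^2\le\int f(z)^2\big(C\|X(z)\|_{k,p}^2+C_{k,p}\|X'(z)\|_{k,p}^2\big)dz,
\end{equation}
with $C_{0,p}\le Cp$. We also use the Gaussian Poincar\'e inequality \cite{Pi}
\begin{equation}\label{poinc}
\E|F-\E F|\le\sqrt{\pi/2}\;\E|DF|_\cH,\qquad F\in\DD^{1,2}.
\end{equation}

\subsection{The criteria of Kolmogorov and Bouleau--Hirsch, and Girsanov's theorem}

Kolmogorov's criterion is used in the following form \cite[Appendix A]{DS}. Let $X$ be a Banach-valued field on a rectangle of bounded size, with $\|X(z)-X(z')\|_p\le A|z-z'|^\alpha$, and let $\alpha'<\alpha$. If $p\ge p_0(\alpha,\alpha')$, the $\alpha'$-H\"older seminorm of a version of $X$ has $L^p$ norm at most $CA$, with $C$ independent of $p$.

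\begin{proposition}\label{crit}
(a) Let $X$ be a continuous field on $K$ with $X(z)\in\DD^{1,2}$. Suppose that $z\mapsto DX(z)\in\cH$ is continuous and that $\E\sup_K(X^2+|DX|_\cH^2)<\infty$. Then $\max_KX\in\DD^{1,2}$, and almost surely $D\max_KX=DX(z)$ at every maximizer $z$.

(b) If $F\in\DD^{1,2}$ and $A$ is a Borel set of Lebesgue measure zero, then $\PP(F\in A,\ DF\ne0)=0$.
\end{proposition}

Part (a) is \cite[Proposition 2.1.10 and the proof of Proposition 2.1.11]{Nu}. Part (b) is \cite[Theorem I.7.1.1]{BH}.

Let $h$ be predictable with $|h|_\cH\le\zeta$ for a constant $\zeta$. Denote by $u^h$ the solution of \eqref{spde} with $\dot W+h$ in place of $\dot W$, and put $\Lambda_h:=\exp(-\int h\,dW-\frac12|h|_\cH^2)$. By Girsanov's theorem, $u^h$ has under $\Lambda_h\PP$ the law of $u$. Since $\E\Lambda_h^p\le e^{(p^2-p)\zeta^2/2}$ for $p\notin(0,1)$, H\"older's inequality gives
\begin{equation}\label{girs}
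\PP(u^h\in\mathcal B)\le e^{\zeta^2/(2\theta)}\,\PP(u\in\mathcal B)^{1-\theta}
\end{equation}
for Borel sets $\mathcal B$ and $\theta\in(0,1)$. Moreover, $\|\Lambda_h-1\|_p\le C_p\zeta$ when $\zeta\le1$.

\subsection{Green's function estimates}

By \cite[Lemmas 2.4 and 3.5]{KSTZ},
\begin{equation}\label{ptw}
|\cG_t(x,y)|\le Ct^{-1/q}e^{-c|x-y|/t^{1/q}},\qquad\text{so}\qquad\int_0^1\cG_t(x,y)^2dy\le Ct^{-1/q}.
\end{equation}
Gronwall's lemma will always mean its version for the integrable kernel $t^{-1/q}$.

A \emph{second difference at scale $r$} is a functional $\Delta f=f(t,x)-\sum_kc_kf(t_k,x_k)$, where $(c_k)$ is a finite probability vector and
\[
\sum_kc_kx_k=x,\qquad|t_k-t|\le50r^q,\qquad|x_k-x|\le6r .
\]
All times are to lie in $[0,T+1]$, and in Regime (i) all points are to lie in $\bar Q$.

\begin{lemma}\label{kernel}
We have
\[
|G_{(t,x)}-G_{(t',x)}|_\cH^2\le C|t-t'|^{1-1/q},\qquad|G_{(t,x)}-G_{(t,x')}|_\cH^2\le Ct^{1-2/q}|x-x'| .
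\]
In particular, $|G_z-G_{z'}|_\cH\le C|z-z'|^{1/4}$. The same bounds hold for the kernel $G^\mu$ built from $e^{-\mu t}\cG_t$, uniformly in $\mu\ge0$. Moreover, $|\Delta G_\cdot|_\cH\le Cr^\gamma$ for every second difference at scale $r\le1$.
\end{lemma}

\begin{proof}
By Parseval's identity, the two squared norms are at most
\[
C\sum_l\min(|t-t'|,\lambda_l^{-1})\qquad\text{and}\qquad C\sum_{l\ge1}\min(1,l^2|x-x'|^2)\min(t,\lambda_l^{-1}).
\]
Since $\lambda_l\asymp l^q$, the first two bounds follow; for the second one with $q=4$, use $\min(1,a^2)\le a$. Replacing $\lambda_l$ by $\lambda_l+\mu$ only decreases these sums.

For the last claim, the time estimate reduces the problem to the case $t_k=t$. Taylor's formula gives $|\Delta\mathsf e_l|\le C\min(1,l^2r^2)$, and $\sum_{l\ge1}\min(1,l^4r^4)\,l^{-q}\le Cr^{q-1}$.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

\subsection{Estimates for the solution}

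\begin{lemma}\label{moments}
(a) For $p\ge2$, we have $\sup_z\|u(z)\|_{1,p}<\infty$ and $\|v(z)-v(z')\|_{1,p}\le C_p|G_z-G_{z'}|_\cH$. Under Assumption \ref{smooth}, $\sup_z\|u(z)\|_{k,p}<\infty$ for all $k$.

(b) Suppose that Assumption \ref{ell} holds. Let $Q'=Q_R(z_0)$ with $R\le1$, or let $Q'=Q$ and $R=1$. Then, for $p\ge2$ and $\lambda\in(0,1]$,
\begin{gather*}
\Big\|\sup_{Q'}|v|\Big\|_p\le C\sqrt p\,R^\gamma,\qquad\Big\|\sup_{Q'\cap\{d\le\lambda R\}}|v|\Big\|_p\le C\sqrt p\,R^\gamma\lambda^{1/5},\\
\Big\|\sup_{Q'}|Du|_\cH\Big\|_2\le CR^\gamma .
\end{gather*}
\end{lemma}

\begin{proof}
(a) This is the usual Picard argument. The chain rule gives
\[
\|\sigma(X)\|_{k,p}\le C\|X\|_{k,p}+C(1+\|X\|_{k-1,kp})^k,
\]
and likewise for $b$; for $k\le1$ the last term is a constant and Assumption \ref{lip} suffices. By \eqref{bdg}, \eqref{ptw}, Gronwall's lemma and induction on $k$, the Picard iterates are bounded in $\DD^{k,p}$, uniformly in $z$. The bound passes to $u$ by \cite[Lemma 1.5.3]{Nu}. The increment bound is then \eqref{bdg} with $f=G_z-G_{z'}$.

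(b) Since $\sigma$ is bounded, the same argument gives $\|u(z)\|_p\le C\sqrt p$ and $\|v(z)-v(z')\|_p\le C\sqrt p\,|G_z-G_{z'}|_\cH$. Let $Q'=Q_R(z_0)$, and consider $R^{-\gamma}v(t_0+R^qt,x_0+Rx)$ on the rescaled copy of $Q_{2R}(z_0)$. By Lemma \ref{kernel}, its increments are at most $C\sqrt p\,|z-z'|^{1/4}$ in $L^p$. For $q=4$, this uses $t_0=0$. The increments of its derivative are at most $C_p|z-z'|^{1/4}$. Both fields vanish on $\Gamma$, so Kolmogorov's criterion with exponent $1/5$ gives the claims. For $Q'=Q$ no rescaling is needed.
\end{proof}

\subsection{Splines}\label{splines}

Let $\beta$ be the centered quintic B-spline, that is, the sixfold convolution of $\one_{[-1/2,1/2]}$. It is even, nonnegative, of class $C^4$ and supported in $[-3,3]$. It satisfies \cite{dB}
\begin{gather*}
\sum_{k}\beta(x-k)=1,\qquad\sum_{k}k\beta(x-k)=x,\\
\beta(x)=\frac1{32}\sum_{|k|\le3}\binom6{k+3}\beta(2x-k).
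\end{gather*}

Put $r_j:=2^{-j}$ and $s_j:=r_j^\gamma$. An \emph{index} $i$ of \emph{level} $j=j(i)$ is specified by $j$ and a point $z_i=(t_i,x_i)$ of $r_j^q\ZZ\times(r_j\ZZ\cap[0,1])$. We write $r_i:=r_{j(i)}$ and $s_i:=s_{j(i)}$; the letters $i,i'$ always denote indices. Define
\[
\psi_i(t,x):=\beta\Big(\frac{t-t_i}{r_i^q}\Big)\sum_{x'\in\{\pm x_i\}+2\ZZ}\beta\Big(\frac{x-x'}{r_i}\Big),\qquad\phi_i:=s_i\psi_i .
\]
On $\RR\times[0,1]$, the function $\psi_i$ is supported in the box
\[
B_i:=\{|t-t_i|\le3r_i^q,\ |x-x_i|\le3r_i\}.
\]
The $\psi_i$ of a given level sum to $1$, and each point lies in at most $49$ boxes of that level.

Call $i$ \emph{interior} if $B_i\subset\bar Q\setminus\Gamma$. Then $\phi_i$ vanishes at $t=0$ and satisfies the boundary conditions. Since $\gamma-q+(q+1)/2=0$, we get
\begin{equation}\label{bump}
G*\cL\phi_i=\phi_i,\qquad|\cL\phi_i|_\cH\le C .
\end{equation}

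Let $P_jf:=\sum_{j(i)=j}f(z_i)\psi_i$. By the first two identities for $\beta$, the functional $f\mapsto f(z)-P_jf(z)$ is a second difference at scale $r_j$. In the third identity, the even and the odd coefficients each form a symmetric probability vector. Applying that identity once in $x$ and $q$ times in $t$ therefore gives
\begin{equation}\label{refine}
P_jf-P_{j-1}f=\sum_{j(i)=j}(\Delta_if)\,\psi_i,
\end{equation}
where $\Delta_i$ is a second difference at scale $r_j$ based at $z_i$.

We use these formulas only on sets $A\subset Q\cap\{d\ge100r_j\}$, with $j\ge3$. Every box of level $j$ that meets such a set is interior, and the second differences involved are well defined. The function
\[
\Psi_{A,j}:=\sum_{j(i)=j,\ B_i\cap A\ne\emptyset}\psi_i
\]
takes values in $[0,1]$ and equals $1$ on $A$. If the sum has $N$ terms, then $s_j|\cL\Psi_{A,j}|_\cH\le C\sqrt N$.

\subsection{Perturbations of the noise}

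The first lemma says that, on small scales, $u$ responds to a forcing almost as the linear equation does.

\begin{lemma}\label{response}
Let $p\ge2$.

(a) Let $\phi=\sum c_i\phi_i$ be a combination of interior indices of level $j$, with $\sum|c_i|\le A$. Let $\vartheta$ be bounded and Lipschitz, and let $\tilde u$ solve \eqref{spde} with the additional drift $\vartheta(\tilde u)\cL\phi$. Put $\tilde\phi:=G*(\vartheta(\tilde u)\cL\phi)$ and $e:=\tilde u-u-\tilde\phi$. Then
\[
\sup|\tilde\phi|\le CAs_j,\qquad\big\|\sup|e|\big\|_p\le C_pAs_jr_j^{1/4}.
\]

(b) Suppose either that $\varsigma\equiv1$ and $k=0$, or that Assumption \ref{smooth} holds, $\varsigma\in C_c^\infty(\RR)$ and $k\ge0$. For interior $i$, put
\[
h_i:=\varsigma(u)\cL\phi_i,\qquad\tilde\phi_i:=G*(\sigma(u)h_i),\qquad e_i:=\langle Du,h_i\rangle-\tilde\phi_i .
\]
Then $\|h_i\|_{k,p}\le C$ and $\|\tilde\phi_i(z)\|_{k,p}\le Cs_i$. For every $z$ and every second difference $\Delta$ at scale $r\le 1$,
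\[
\|e_i(z)\|_{k,p}\le Cs_ir_i^{1/2},\qquad\|\Delta e_i\|_{k,p}\le Cs_ir^\gamma,\qquad\big\|\sup|e_i|\big\|_p\le Cs_ir_i^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\bar\phi_i(z):=\langle|G_z|,|\cL\phi_i|\rangle$. By \eqref{bump}, \eqref{ptw} and the Cauchy--Schwarz inequality,
\[
\bar\phi_i(t,x)^2\le C\int_{|t'-t_i|\le3r_i^q,\ t'<t}(t-t')^{-1/q}dt' .
\]
Since $q\ge2$, the integral $\int_{t'}^t(t-t'')^{-1/q}(t''-t')^{-1/q}dt''$ is bounded. Hence
\begin{equation}\label{barphi}
\bar\phi_i\le Cs_i,\qquad|G_z\bar\phi_i|_\cH^2\le Cr_i^q=Cs_i^2r_i .
\end{equation}

(b) The bounds $\|h_i\|_{k,p}\le C$ and $\|\tilde\phi_i(z)\|_{k,p}\le C\bar\phi_i(z)$ follow from Lemma \ref{moments} and Minkowski's inequality. The derivative of $u$ satisfies
\[
D_{z'}u(z)=G_z(z')\sigma(u(z'))+G*\big(b'(u)D_{z'}u+\sigma'(u)D_{z'}u\,\dot W\big)(z).
\]
In the Lipschitz case, $b'(u)$ and $\sigma'(u)$ stand for bounded predictable fields. The integrands vanish before the time coordinate of $z'$, and $h_i$ is adapted. So we may move $h_i(z')$ inside the integrals and use the stochastic Fubini theorem. This yields
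\[
e_i=G*(X+X'\dot W),\qquad X=b'(u)(\tilde\phi_i+e_i),\quad X'=\sigma'(u)(\tilde\phi_i+e_i).
\]
By Leibniz's rule,
\[
\|X(z)\|_{k,p}+\|X'(z)\|_{k,p}\le C\big(\bar\phi_i(z)+\|e_i(z)\|_{k,p}+\|e_i(z)\|_{k-1,2p}\big),
\]
where the last term is absent for $k=0$. Now \eqref{bdg}, \eqref{barphi}, Gronwall's lemma and induction on $k$ give $\|e_i(z)\|_{k,p}\le Cs_ir_i^{1/2}$.

It follows that $X$ and $X'$ have norms at most $Cs_i$. By \eqref{bdg} and Lemma \ref{kernel}, we obtain the bound on $\Delta e_i$, and also
\[
\|e_i(z)-e_i(z')\|_p\le Cs_i\min(r_i^{1/2},|z-z'|^{1/4})\le Cs_ir_i^{1/4}|z-z'|^{1/8}.
\]
Since $e_i=0$ at $t=0$, Kolmogorov's criterion gives the last bound.

(a) Here $|\tilde\phi|\le C\sum|c_i|\bar\phi_i$, and $e=G*(X+X'\dot W)$ with $|X|+|X'|\le C(|\tilde\phi|+|e|)$. The preceding argument applies with $k=0$.
\end{proof}

With a feedback term, the error can be made small on any scale.

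\begin{lemma}\label{shift}
Suppose that Assumption \ref{ell} holds. Let $\phi$ be a finite combination of interior $\phi_i$, and let $\mu\ge1$ and $\zeta>0$. There is a predictable $h$ with $|h|_\cH\le\zeta$ such that, for all $\epsilon>0$ and $p\ge2$,
\[
\PP\big(\sup|u^h-u-\phi|>\epsilon\big)\le C_p\Big(\frac{\|\phi\|_\infty}{\epsilon\,\mu^{1/8}}+\frac{|\cL\phi|_\cH+\mu\|\phi\|_\infty}{\zeta}\Big)^p .
\]
If $\phi=0$ for $t\le t_1$, then $u^h=u$ for $t\le t_1$.
\end{lemma}

\begin{proof}
Let $e$ solve the Lipschitz equation $e=G^\mu*(X+X'\dot W)$, where
\[
X=b(u+\phi+e)-b(u),\qquad X'=\sigma(u+\phi+e)-\sigma(u).
\]
Gronwall's lemma gives $\|e(z)\|_p\le C_p\|\phi\|_\infty$. By \eqref{ptw}, $|G_z^\mu|_\cH\le C\mu^{-1/4}$. So \eqref{bdg} and Lemma \ref{kernel} give
\[
\|e(z)-e(z')\|_p\le C_p\|\phi\|_\infty\,\mu^{-1/8}|z-z'|^{1/8},
\]
and hence $\|\sup|e|\|_p\le C_p\|\phi\|_\infty\mu^{-1/8}$.

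By variation of constants, $e=G*(X-\mu e+X'\dot W)$. Thus $\tilde u:=u+\phi+e$ solves \eqref{spde} with the noise $\dot W+\tilde h$, where $\tilde h:=(\cL\phi-\mu e)/\sigma(\tilde u)$. Let $h$ be $\tilde h$ switched off when its norm reaches $\zeta$. By uniqueness up to that stopping time, $u^h=\tilde u$ on $\{|\tilde h|_\cH<\zeta\}$. Markov's inequality gives the estimate. If $\phi=0$ up to time $t_1$, then so are $e$ and $h$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

\subsection{Absolute continuity}

By Lemma \ref{moments}(a) and Kolmogorov's criterion, Proposition \ref{crit}(a) applies to $u$. We use Lemma \ref{response}(b) with $\varsigma\equiv1$. There are $O(r_j^{-q-1})$ interior indices of level $j$. By the Borel--Cantelli lemma, almost surely $\max_{j(i)=j}\sup|e_i|=o(s_j)$.

Given $z\in Q\setminus\Gamma$ and a large $j$, choose $i$ of level $j$ with $\psi_i(z)\ge1/49$. By \eqref{bump} and \eqref{barphi},
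\[
|\tilde\phi_i(z)-\sigma(u(z))\phi_i(z)|\le Cs_j\sup_{B_i}|\sigma(u)-\sigma(u(z))|=o(s_j).
\]
Hence $\langle Du(z),\cL\phi_i\rangle=\sigma(u(z))\phi_i(z)+o(s_j)$. Almost surely, therefore, $Du(z)\ne0$ at every $z\notin\Gamma$ with $\sigma(u(z))\ne0$. On $\{M_K\in U_K\}$ every maximizer is such a point, so $DM_K\neq0$ there. Proposition \ref{crit}(b) proves part (a).

\subsection{Discretization}

For the rest of this section, Assumption \ref{smooth} holds. Fix a compact interval $J\subset U_K$, a smooth function $\varphi$ supported in $J$, and an integer $k\ge1$. We will prove that
\begin{equation}\label{goal}
\big|\E[e^{\mathrm i\xi M_K}\varphi(M_K)]\big|\le C|\xi|^{1-k}\qquad\text{for large }|\xi| .
\end{equation}
Since $k$ and $\varphi$ are arbitrary, this implies part (b).

Choose $\nu>0$ with $J':=J+[-5\nu,5\nu]\subset U_K$. Choose $\varsigma\in C_c^\infty(\RR)$ equal to $1/\sigma$ on $J'$, and put $\vartheta:=\sigma\varsigma$. Let $\eta\in(0,1/10]$ be a parameter, to be chosen at the end in terms of $k$. For a large integer $n$, put
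\[
\eps:=s_n,\qquad j_*:=\lceil\eta n\rceil,\qquad r_*:=r_{j_*},\qquad\text{so that}\quad\tfrac12\eps^{\eta/\gamma}\le r_*\le\eps^{\eta/\gamma}.
\]
Constants $C$ may depend on $\eta$ and $k$, but not on $n$.

Let $K_n:=K\cap\{d\ge100r_*\}$, and let $Z\subset K_n$ be an $\eps^8$-net of $K_n$ with $|Z|\le C\eps^{-16}$. For $j_*\le j\le n$ and nonempty $Z'\subset Z$, define the soft maximum
\[
F_{j,Z'}:=\tau_j\log\sum_{z\in Z'}e^{u(z)/\tau_j},\qquad\tau_j:=\frac{s_j}{\log(2+|Z|)} .
\]
It belongs to $\DD^\infty$, and $0\le F_{j,Z'}-\max_{Z'}u\le s_j$. Put $F:=F_{n,Z}$.

Let $\mathcal O_n$ be the event that $|v(z)-v(z')|\le\nu/2$ whenever $|z-z'|\le100r_*$. By Lemma \ref{moments}(a), the $1/5$-H\"older norm of $v$ has all moments. Hence $\PP(\mathcal O_n^c)=O(\eps^p)$ for every $p$. For large $n$, we have $u\le m_K+2\nu<\min J$ on $K\setminus K_n$ when $\mathcal O_n$ occurs, because $w$ is continuous and $v=0$ on $\Gamma$.

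The series for $\cG$ shows that $w$ has Lipschitz constant at most $Cr_*^{-q-1}\le C/\eps$ on $\{t\ge r_*^q\}$. Hence $\E|F-M_{K_n}|\le C\eps$. Together, these facts give
\begin{equation}\label{approx}
\big|\E[e^{\mathrm i\xi M_K}\varphi(M_K)]-\E[e^{\mathrm i\xi F}\varphi(F)]\big|\le C|\xi|\eps,\qquad|\xi|\ge1 .
\end{equation}

Let $I$ be the set of indices $i$ with $j_*\le j(i)\le n$ and $Z_i:=Z\cap B_i\ne\emptyset$. They are all interior, and $|I|\le C\eps^{-17}$. Define the gaps
\[
g(z):=\max_Zu-u(z)\quad(z\in Z),\qquad g_i:=\min_{Z_i}g .
\]
Call $i\in I$ \emph{high} if $g_i\le4s_i$, and let $N$ be the number of high indices. Finally, put $\Omega_n:=\mathcal O_n\cap\{F\in J\}$. For large $n$, on $\Omega_n$,
\begin{equation}\label{level}
\operatorname{dist}(u,J)\le2\nu\ \text{ on }B_{i'}\quad\text{if $i$ is high, $j(i')=j(i)$ and $B_{i'}\cap B_i\ne\emptyset$.}
\end{equation}

\subsection{The number of high indices}

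\begin{lemma}\label{sparse}
For all $p\ge1$ and $\theta>0$, we have $\|N\one_{\Omega_n}\|_p\le C_{p,\theta}\,\eps^{-\theta}$.
\end{lemma}

\begin{proof}
The idea is to raise $u$ on a given set of high boxes, after which that set can almost be recovered from the path.

Fix an integer $l\ge1$ and a level $j\in[j_*,n]$, and write $s=s_j$. For a continuous function $f$, let $H(f)$ be the set of $i\in I$ of level $j$ with $\max_{Z_i}f\ge\max_Zf-5s$. Let $S\subset I$ consist of $l$ indices of level $j$. Put
\[
\phi:=10s\,\Psi_{A,j},\qquad A:=\bigcup_{i\in S}Z_i,
\]
and let $\tilde u$ and $e$ be as in Lemma \ref{response}(a). Then $\tilde u=u^h$ for $h=\varsigma(\tilde u)\cL\phi$, and $|h|_\cH\le C_l$.

Suppose that $\Omega_n$ occurs, that every $i\in S$ is high, and that $\sup|e|\le s/4$. Then $|\tilde u-u|\le C_ls\le\nu$ for large $n$. By \eqref{level}, $\vartheta(\tilde u)=1$ on the support of $\phi$, so $\tilde u=u+\phi+e$. Writing $M'=\max_Zu$, we obtain
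\begin{align*}
\max_Z\tilde u&\le M'+\tfrac{41}4s,\\
\max_{Z_i}\tilde u&\ge M'+\tfrac{23}4s\qquad\text{if }i\in S,\\
\max_{Z_i}\tilde u&\le M'+\tfrac14s\qquad\ \text{if }B_i\cap\operatorname{supp}\phi=\emptyset .
\end{align*}
Consequently, for an absolute constant $C_0$, the path $\tilde u$ belongs to
\[
\mathcal B_S:=\{f:S\subset H(f),\ |H(f)|\le C_0l\}.
\]
By \eqref{girs} and Lemma \ref{response}(a), for all $\theta\in(0,1)$ and $p\ge2$,
\[
\PP(\Omega_n,\ \text{every $i\in S$ is high})\le C\,\PP(u\in\mathcal B_S)^{1-\theta}+Cr_*^{p/4}.
\]

Each $f$ lies in at most $2^{C_0l}$ of the sets $\mathcal B_S$, and there are at most $|I|^l$ choices of $S$. Let $N_j$ be the number of high indices of level $j$. Summing over $S$ and using H\"older's inequality, we get
\[
\E\Big[\binom{N_j}l\one_{\Omega_n}\Big]\le C|I|^{l\theta}+C|I|^lr_*^{p/4}\le C|I|^{l\theta}
\]
for $p$ large. Thus $\|N_j\one_{\Omega_n}\|_l\le C\eps^{-17\theta}$. There are only $O(\log(1/\eps))$ levels, and $l$ and $\theta$ are arbitrary.
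\end{proof}

\subsection{Construction of the direction}

For $i\in I$, let $h_i,\tilde\phi_i,e_i$ be as in Lemma \ref{response}(b), and write $V_iX:=\langle DX,h_i\rangle$. Define
\[
\ell_i(f):=\begin{cases}f(z_i)/s_i,&j(i)=j_*,\\ \Delta_if/s_i,&j(i)>j_*.\end{cases}
\]
By \eqref{refine}, $P_nf=\sum_{i\in I}\ell_i(f)\phi_i$ on $Z$. In particular, the vector $a^0_i:=\ell_i(1)$ satisfies $\sum a_i^0\phi_i=1$ on $Z$, and $|a_i^0|\le r_*^{-\gamma}$. Put
\[
A_{ii'}:=\ell_i(e_{i'}),\qquad\hat A_{ii'}:=\frac{s_i}{s_{i'}}A_{ii'},\qquad\bar e_i:=e_i-P_ne_i .
\]

Call a family of random variables \emph{tame} if its size is at most a fixed power of $1/\eps$ and each Sobolev norm $\|\cdot\|_{l,p}$ is bounded on it, uniformly in $n$. If $(X)$ is tame, so is $(V_iX)_{i\in I}$. For $i,i'\in I$ and $z\in Z$, the following families are tame:
\begin{equation}\label{tame}
\delta(h_i),\qquad\frac{V_iu(z)}{s_i},\qquad\frac{\bar e_i(z)}\eps,\qquad\frac{A_{ii'}}{r_*^{1/2}},\qquad\frac{\hat A_{ii'}}{r_*^{1/2}} .
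\end{equation}
The first three are immediate from Lemma \ref{response}(b). The same lemma bounds the norms of $A_{ii'}$ by $Cs_{i'}r_{i'}^{1/2}/s_i$, which handles $\hat A$ and the rows of $A$ of level $j_*$. For the other rows, it gives the bound $Cs_{i'}\le Cr_*^{1/2}$.

Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. For $i\in I$ of level $j$, let
\[
\chi_i:=\chi\big((F_{j,Z}-F_{j,Z_i})/s_j\big).
\]
The argument of $\chi$ is within $1$ of $g_i/s_i$. Hence
\begin{equation}\label{cut}
\chi_i=1\ \text{ if }g_i\le s_i,\qquad\chi_i=0\ \text{ if $i$ is not high.}
\end{equation}
By locality, all derivatives of $\chi_i$ vanish on both of these events.

Let $\Pi:=\operatorname{diag}(\chi_i)$ and $L:=k+\lceil6/\eta\rceil$. Define
\[
a:=\sum_{l=0}^{L-1}(-A\Pi)^la^0,\qquad\bar a:=(-A\Pi)^La^0,\qquad c_i:=\chi_ia_i,
\]
and
\[
h:=\sum_{i\in I}c_ih_i\in\DD^\infty(\cH),\qquad VX:=\langle DX,h\rangle=\sum_{i\in I}c_iV_iX .
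\]

Put $Y(z):=Vu(z)-1$ for $z\in Z$. On $\Omega_n$, \eqref{level} shows that $\tilde\phi_i=\phi_i$ for every high $i$. Therefore, on $\Omega_n$ and at the points of $Z$,
\[
Vu=\sum_ic_i(\phi_i+e_i)=\sum_i\big(c_i+(A\Pi a)_i\big)\phi_i+\sum_ic_i\bar e_i .
\]
Since $A\Pi a=a^0-\bar a-a$, we arrive at
\begin{equation}\label{defect}
Y=-\sum_i(1-\chi_i)a_i\phi_i-\sum_i\bar a_i\phi_i+\sum_ic_i\bar e_i\qquad\text{on }\Omega_n .
\end{equation}

\subsection{Estimates along the direction}

We use a variant of the stochastic domination of \cite{EKY}. For families $X$ and $X'\ge0$, write $X\prec X'$ if $|X|\le\Theta X'$ on $\Omega_n$ for all members simultaneously, where $\Theta$ is a random variable with
\[
\|\Theta\|_p\le C_p\,r_*^{-c}\qquad\text{for all }p .
\]
Here $C_p$ may depend on $\eta$, but \emph{the exponent $c$ depends only on $k$}.

The maximum of a tame family has $L^p$ norm at most $C_{p,\theta}\eps^{-\theta}$ for every $\theta>0$, by a union bound in a high moment. By Lemma \ref{sparse}, the same is true of $N\one_{\Omega_n}$. Both are therefore $\prec1$, and so are $a_i^0$ and $s_j/\tau_j$.

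\begin{proposition}\label{key}
For $0\le l\le k$, we have $V^l(VF-1)\prec\eps$ and $V^l\delta(h)\prec1$.
\end{proposition}

\begin{proof}
Consider the statement
\begin{equation}\tag{$\mathrm H_l$}
V^{l'}\chi_i\prec1\quad\text{and}\quad V^{l'}X\prec1\qquad\text{for all $l'\le l$ and all tame families $X$.}
\end{equation}
It holds for $l=0$. In Steps 1--4 we assume $(\mathrm H_l)$ for some $l\le k$, let $l'\le l$, and deduce $(\mathrm H_{l+1})$.

\smallskip\noindent\emph{Step 1: the coefficients.} Let $|\cdot|_\infty$ be the maximal absolute row sum of a matrix. By \eqref{cut}, the matrix $A\Pi$ and its derivatives have at most $N$ nonzero columns. Hence \eqref{tame}, Lemma \ref{sparse} and $(\mathrm H_l)$ give
\begin{equation}\label{contr}
\big\|\one_{\Omega_n}|A\Pi|_\infty\big\|_p\le C_pr_*^{1/4},\qquad|V^{l'}(A\Pi)|_\infty\prec1 .
\end{equation}
The same bounds hold for $\hat A\Pi$.

Apply Leibniz's rule to a power of $A\Pi$. In each term at most $k$ factors are differentiated, and the others obey the first bound in \eqref{contr}. So $L$ affects only the constants $C_p$, and not the exponent $c$. Since $r_*^{(L-k)/4}\le\eps$, we obtain
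\begin{equation}\label{coef}
V^{l'}a_i\prec1,\qquad V^{l'}\bar a_i\prec\eps,\qquad\sum_i|V^{l'}c_i|\prec1 .
\end{equation}
The last sum has at most $N$ nonzero terms.

\smallskip\noindent\emph{Step 2: the defect.} Apply $V^{l'}$ to \eqref{defect} at $z\in Z$. By \eqref{cut}, an index contributes to the first sum only if $z\in B_i$ and $s_i<g_i\le g(z)$. The sum of $\phi_i(z)$ over these indices is at most $\sum_{j:\,s_j<g(z)}s_j\le Cg(z)$. The other two sums are $\prec\eps$, by \eqref{coef}, \eqref{tame} and $\sum_i\phi_i\le C$. Thus
\begin{equation}\label{Ybound}
V^{l'}Y(z)\prec g(z)+\eps .
\end{equation}

\smallskip\noindent\emph{Step 3: the soft maxima.} Let $\pi=\pi_{j,Z'}$ be the probability measure on $Z'$ proportional to $e^{u/\tau_j}$, and write $\pi[f]$ for the mean of $f$. Then
\[
VF_{j,Z'}-1=\pi[Y],\qquad V\pi[f]=\pi[Vf]+\tau_j^{-1}\big(\pi[fY]-\pi[f]\pi[Y]\big).
\]
By induction, $V^{l'}\pi[f]$ is a finite sum of products of $\pi$-means. The means in each product contain, in total, one factor $V^{l_0}f$ with $l_0\le l'$ and at most $l'$ factors $\tau_j^{-1}V^{l_1}Y$ with $l_1<l'$.

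Suppose that $\min_{Z'}g\le4s_j$. For $\lambda\ge1$, the set $\{g>(4+\lambda)s_j\}$ has $\pi$-measure at most $|Z|(2+|Z|)^{-\lambda}\le2^{1-\lambda}$. Hence $\pi[(g+\eps)^p]\le C_ps_j^p$ for all $p$. By \eqref{Ybound} and $s_j/\tau_j\prec1$, on the event $\{\min_{Z'}g\le4s_j\}$ we have
\begin{equation}\label{soft}
V^{l'}(VF_{j,Z'}-1)\prec s_j,\qquad V^{l'}\pi[X]\prec1
\end{equation}
for every tame family $X$ indexed by $z$ and possibly by other parameters. This applies always to $Z'=Z$, and to $Z'=Z_i$ with $j=j(i)$ when $i$ is high.

\smallskip\noindent\emph{Step 4: closing the induction.} If $i$ is high, \eqref{soft} shows that the $V$-derivatives of orders $1,\dots,l+1$ of $(F_{j,Z}-F_{j,Z_i})/s_j$ are $\prec1$, because the constants $1$ cancel. The chain rule gives $V^{l+1}\chi_i\prec1$. If $i$ is not high, this derivative is zero. For tame $X$, we have $V^{l+1}X=V^l\sum_ic_iV_iX\prec1$ by \eqref{coef} and $(\mathrm H_l)$.

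This proves $(\mathrm H_{l+1})$. Hence \eqref{contr}--\eqref{soft} hold for all $l'\le k$. Taking $j=n$ and $Z'=Z$ in \eqref{soft} gives the first assertion.

\smallskip\noindent\emph{Step 5: the divergence.} We have
\[
\delta(h)=\sum_i\big(c_i\delta(h_i)-a_iV_i\chi_i-\chi_iV_ia_i\big).
\]
Only high indices contribute to this sum and to its derivatives. It therefore suffices to show that $V^lV_i\chi_i\prec1$ and $V^lV_ia_i\prec1$ for $l\le k$.

For $i'$ of level $j$, the chain rule gives
\[
\frac{s_{i'}}{s_i}V_i\chi_{i'}=\chi'\Big(\frac{F_{j,Z}-F_{j,Z_{i'}}}{s_j}\Big)\Big(\pi_{j,Z}\Big[\frac{V_iu}{s_i}\Big]-\pi_{j,Z_{i'}}\Big[\frac{V_iu}{s_i}\Big]\Big).
\]
Let $\Pi^{(i)}$ be the diagonal matrix with these entries. By \eqref{tame} and \eqref{soft}, the entries and their $V$-derivatives up to order $k$ are $\prec1$. They vanish unless $i'$ is high. Taking $i'=i$ settles $V_i\chi_i$.

The derivative $V_i\chi_{i'}$ itself can be as large as $s_i/s_{i'}$, and we compensate for this by passing from $A$ to $\hat A$. Let $\Sigma:=\operatorname{diag}(s_{i'})$. Then
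\[
(A\Pi)^{l_1}A=\Sigma^{-1}(\hat A\Pi)^{l_1}\hat A\,\Sigma,\qquad\Sigma\,V_i\Pi=s_i\Pi^{(i)} .
\]
In the $i$-th coordinate, $\Sigma^{-1}$ cancels the factor $s_i$. So $V_ia_i$ is a signed sum, over $l_1+l_2\le L-2$, of the $i$-th coordinates of
\[
(A\Pi)^{l_1}(V_iA)\Pi\,(A\Pi)^{l_2}a^0\qquad\text{and}\qquad(\hat A\Pi)^{l_1}\hat A\,\Pi^{(i)}(A\Pi)^{l_2}a^0 .
\]
The matrices $(V_iA)\Pi$ and $\hat A\Pi^{(i)}$ have at most $N$ nonzero columns. Hence they and their $V$-derivatives up to order $k$ have norm $\prec1$. The argument of Step 1 now gives $V^lV_ia_i\prec1$.
\end{proof}

\subsection{Integration by parts}

Define
\[
\Xi_0:=\varphi(F),\qquad\Xi_{l+1}:=\delta(\Xi_lh)=\Xi_l\,\delta(h)-V\Xi_l .
\]
Each $\Xi_l$ is a polynomial in the $V$-derivatives of $\varphi(F)$ and $\delta(h)$, and it vanishes on $\{F\notin J\}$. By Proposition \ref{key}, $\Xi_l\prec1$ and $\Xi_l(VF-1)\prec\eps$ for $l\le k$.

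By construction, every Sobolev norm of $F$ and of $h$ is bounded by a power of $1/\eps$. Since $\PP(\mathcal O_n^c)=O(\eps^p)$ for all $p$, the event $\mathcal O_n^c$ contributes $O(\eps)$ to the expectations below. Hence, for some $c=c(k)>0$,
\[
\E|\Xi_l|\le Cr_*^{-c},\qquad\E|\Xi_l(VF-1)|\le Cr_*^{-c}\eps,\qquad l\le k .
\]
Duality gives $\mathrm i\xi\,\E[e^{\mathrm i\xi F}\Xi_lVF]=\E[e^{\mathrm i\xi F}\Xi_{l+1}]$, and so
\[
\big|\E[e^{\mathrm i\xi F}\Xi_l]\big|\le|\xi|^{-1}\big|\E[e^{\mathrm i\xi F}\Xi_{l+1}]\big|+Cr_*^{-c}\eps .
\]
We iterate $k$ times and use \eqref{approx} and $r_*^{-1}\le2\eps^{-2\eta}$. For $|\xi|\ge1$, this yields
\[
\big|\E[e^{\mathrm i\xi M_K}\varphi(M_K)]\big|\le C|\xi|\eps+C\eps^{-2\eta c}\big(|\xi|^{-k}+\eps\big).
\]
Since $c$ does not depend on $\eta$, we may fix $\eta$ with $2\eta c(k+1)\le1$. Choosing $n$ so that $\eps\asymp|\xi|^{-k-1}$ gives \eqref{goal}. This completes the proof of Theorem \ref{thmA}.\qed

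\section{Proof of Theorem \ref{thmB}}\label{sec5}

We prove (a) and (b) together. In case (a), put $R=1$ and let $y_0>m_K$, or let $y_0=-\infty$ if $K\cap\Gamma=\emptyset$. In case (b), put $y_0=1$; all constants below are then independent of $K$, $R$ and $z_0$. Let $S:=R^\gamma$ and $X:=M_K/S$.

By Lemma \ref{moments}(b) and Proposition \ref{crit}(a),
\begin{equation}\label{tails}
\PP\Big(\sup_K|u|\ge yS\Big)\le Ce^{-cy^2}\quad(y\ge0),\qquad\E|DX|_\cH^2\le C .
\end{equation}
Call $K\cap\{d<\lambda R\}$ the \emph{layer}. By the same lemma and the continuity of $w$, there is $\nu\in(0,1]$ such that, for every $p$ and all small $\lambda$,
\begin{equation}\label{layer}
\PP\big(u>(y_0-\nu)S\text{ somewhere in the layer}\big)\le C_p\lambda^p .
\end{equation}
If $y_0=-\infty$, the layer is empty for small $\lambda$.

Let $\Psi_\lambda:=\Psi_{A,j}$, where $A=K\cap\{d\ge\lambda R\}$ and $j$ is the first level with $100r_j\le\lambda R$. This sum has at most $C\lambda^{-q-1}$ terms, so $S|\cL\Psi_\lambda|_\cH\le C\lambda^{-q}$.

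\subsection{H\"older continuity and the upper bounds}

Let
\[
\mathsf k_a(y):=a^{-1}(1-|y|/a)_+,\qquad f_a(y):=\E\,\mathsf k_a(X-y),\qquad\theta:=1/20 .
\]
We claim that, for small $a$ and all real $y\ge y_0$,
\begin{equation}\label{adjacent}
|f_a(y\mp a)-f_a(y)|\le Ca^\theta f_{2a}(y)+Ca^2 .
\end{equation}

Apply Lemma \ref{shift} with
\[
\lambda=a^{1/8},\quad\phi=\pm aS\Psi_\lambda,\quad\mu=a^{-1/2},\quad\zeta=a^{1/4},\quad\epsilon=Sa^{1+\theta}.
\]
The two fractions in that lemma are at most $a^{1/80}$ and $Ca^{1/4}$. So, outside an event $\mathcal E$ whose probability is $O(a^p)$ for every $p$, we have
\[
\sup|u^h-u-\phi|\le Sa^{1+\theta},\qquad|\Lambda_h-1|\le a^\theta,\qquad u\le(y_0-\nu)S\text{ in the layer}.
\]

Let $\tilde X:=\max_Ku^h/S$, and work off $\mathcal E$. If $\tilde X$ or $X\pm a$ lies in $[y-a,y+a]$, then $X,\tilde X\ge y_0-4a$. For $6a<\nu$, both maxima are then attained outside the layer, where $\Psi_\lambda=1$. Hence $|\tilde X-(X\pm a)|\le a^{1+\theta}$. Since $\mathsf k_a$ is $a^{-2}$-Lipschitz, it follows that, off $\mathcal E$,
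\begin{align*}
\big|\Lambda_h\mathsf k_a(\tilde X-y)-\mathsf k_a(X\pm a-y)\big|&\le2a^{\theta-1}\one_{|\tilde X-y|\le3a/2}\\
&\le32a^\theta\Lambda_h\mathsf k_{2a}(\tilde X-y).
\end{align*}
Under $\Lambda_h\PP$, the variable $\tilde X$ has the law of $X$. Taking expectations proves \eqref{adjacent}, since $\mathcal E$ contributes $O(a^2)$.

The identity $\mathsf k_{2a}=\frac12\mathsf k_a+\frac14\mathsf k_a(\cdot-a)+\frac14\mathsf k_a(\cdot+a)$ turns \eqref{adjacent} into
\[
|f_{2a}(y)-f_a(y)|\le Ca^\theta f_{2a}(y)+Ca^2,\qquad y\ge y_0 .
\]
From now on, $a$ ranges over the numbers $2^{-l}a_0$, for a small fixed $a_0\le\nu$. The products $\prod_a(1\pm Ca^\theta)$ converge to positive limits. So the $f_a$ are uniformly bounded on $\{y\ge y_0\}$ and converge there to a function $f$, with
\begin{equation}\label{compare}
|f-f_a|\le Ca^\theta,\qquad f\le Cf_a+Ca^2,\qquad f_a\le Cf+Ca^2 .
\end{equation}
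As the $\mathsf k_a$ are an approximate identity, $f$ is the density of $X$ on $(y_0,\infty)$. As $f_a$ is $a^{-2}$-Lipschitz, the first bound in \eqref{compare} shows that $f$ is H\"older continuous.

By \eqref{tails} and \eqref{compare}, $f(y)\le Ca^{-1}e^{-cy^2}+Ca^2$. Choosing $a\asymp a_0e^{-cy^2/3}$ gives the upper bounds in (a) and (b), because $f_K(y)=S^{-1}f(y/S)$.

\subsection{The lower bounds}

We first show that
\begin{equation}\label{twotails}
\Theta(y):=\min\{\PP(X\le y-\nu/2),\ \PP(X\ge y+\nu/2)\}\ge ce^{-Cy^2},\qquad y\ge y_0 .
\end{equation}
Fix $\lambda\le1/2$ so small that the probability in \eqref{layer} is at most $1/8$ and $K$ is not contained in the layer. In case (b), this uses $\max_Kd\ge R/2$. Fix $A_0$ with $\PP(\sup_K|u|>A_0S)\le1/8$.

Let $A\ge1$ and $\alpha\in(0,1]$. Apply Lemma \ref{shift} with $\phi=\pm AS\Psi_\lambda$ and $\epsilon=\alpha AS$. Its bound is at most $1/4$ if $\mu$ and $\zeta/A$ are suitable constants depending on $\alpha$. Then, with probability at least $1/2$, all three good events occur, and we use them as follows.

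Take the plus sign, $\alpha=1/2$ and $A=2(A_0+|y|+1)$. Then $\tilde X\ge|y|+1$ with probability at least $1/2$. By \eqref{girs}, $\PP(X\ge y+1)\ge\frac14e^{-2\zeta^2}\ge ce^{-Cy^2}$.

If $y_0=-\infty$, the minus sign gives the same bound for $\PP(X\le y-1)$.

If $y_0$ is finite, take the minus sign, $A=2(A_0+|y_0|+1)$ and $\alpha=\nu/(2A)$. With probability at least $1/2$, we have $u^h\le(y_0-\nu/2)S$ both in the layer and on the rest of $K$. By \eqref{girs}, $\PP(X\le y_0-\nu/2)\ge c$. This proves \eqref{twotails}.

Now let $F:=\min\{1,(\frac12+(X-y)/a)_+\}$. Both $\{F=0\}$ and $\{F=1\}$ have probability at least $\Theta(y)$, so $\E|F-\E F|\ge\Theta(y)$. By \eqref{poinc}, \eqref{tails} and the Cauchy--Schwarz inequality,
\[
\Theta(y)\le Ca^{-1}\PP(|X-y|\le a/2)^{1/2}\le C\big(f_a(y)/a\big)^{1/2}.
\]
With \eqref{compare}, this gives $f(y)\ge ca\,\Theta(y)^2-Ca^2$. Taking $a$ comparable to a small multiple of $\Theta(y)^2$, we get $f(y)\ge c\,\Theta(y)^4$. The lower bounds now follow from \eqref{twotails}.

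\subsection{Uniqueness of the maximizer}

Suppose that $M_K>m_K$ and that there are two maximizers. Then $M_{K_1}=M_{K_2}$, where $K_1,K_2$ are the nonempty intersections of $K$ with two disjoint closed rational balls that avoid $\Gamma$. It suffices to show that, for each such pair, $X:=M_{K_1}-M_{K_2}$ has no atom at $0$.

Fix $j$ so large that $\Psi_{K_1,j}$ vanishes on $K_2$. Apply Lemma \ref{shift} with $\phi=a\Psi_{K_1,j}$, $\epsilon=a/4$, $\mu=a^{-1/2}$ and $\zeta=a^{1/4}$. Let $\tilde X$ be the analogue of $X$ for $u^h$. As $a\downarrow0$, we have $\PP(|\tilde X-X-a|>a/2)\to0$ and $\|\Lambda_h-1\|_1\to0$. Hence
\[
\PP(X=0)\le\PP\big(\tilde X\in[\tfrac a2,\tfrac{3a}2]\big)+o(1)=\PP\big(X\in[\tfrac a2,\tfrac{3a}2]\big)+o(1)\to0 .
\]
This completes the proof of Theorem \ref{thmB}.\qed

\section{Proof of Theorem \ref{thmC}}\label{sec6}

\subsection{Absence of an atom}

Let $\mathcal E:=\{M_Q=m\}$. By \eqref{noatom}, there is a sequence of points $z\in Q\setminus\Gamma$ along which $d(z)\to0$ and $m-w(z)\le Cd(z)^\gamma$. For each of them, choose $j$ with $100r_j\le d(z)<200r_j$.

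Fix a large $A$, and put $\phi:=As_j\Psi_{\{z\},j}$. Let $\tilde u$ and $e$ be as in Lemma \ref{response}(a), with $\vartheta\equiv1$. Then
\[
\tilde u(z)-m\ge(A-C)s_j+v(z)+e(z).
\]
Here $\|v(z)\|_2\le Cs_j$ by Lemma \ref{moments}(b), and $\|e(z)\|_2=o(s_j)$. Chebyshev's inequality gives $\limsup\PP(\max_Q\tilde u\le m)\le C/A^2$.

Let $h:=-\cL\phi/\sigma(u)$, so that $|h|_\cH\le CA$. Under $\Lambda_h\PP$, the field $u$ solves \eqref{spde} with the additional drift $\cL\phi$, driven by the white noise $\dot W+h$. Hence $\PP(\max_Q\tilde u\le m)=\E[\Lambda_h\one_{\mathcal E}]$.

The process $h$ is supported in a time interval $[t_1,t_2]$ whose length tends to $0$. The martingale $\mathcal M_t:=\PP(\mathcal E\mid\mathcal F_t)$ is uniformly continuous in $L^2$, and $\Lambda_h$ is bounded in $L^2$. Therefore
\[
\E[(\Lambda_h-1)\one_{\mathcal E}]=\E[(\Lambda_h-1)(\mathcal M_{t_2}-\mathcal M_{t_1})]\to0 .
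\]
Thus $\PP(\mathcal E)\le C/A^2$ for every large $A$, and $\PP(\mathcal E)=0$.

It remains to check the two sufficient conditions. In Regime (i) with $m=0$, we have $|w(T,x)|\le Cx$, so \eqref{noatom} holds along $z=(T,x)$ as $x\downarrow0$. In the other cases, suppose that $m-u_0\le C|\cdot-x^*|^\gamma$. By \eqref{ptw},
\[
m-w(t,x^*)\le Ct^{\gamma/q}+m\Big(1-\int_0^1\cG_t(x^*,y)\,dy\Big).
\]
The last term is zero in Regimes (ii) and (iii). In Regime (i) with $m>0$, it is exponentially small, because $x^*\in(0,1)$. So \eqref{noatom} holds along $z=(t,x^*)$ as $t\downarrow0$.

\subsection{Presence of an atom}

Let $\omega(t):=m-\max_xw(t,x)$. For dyadic $R$, cover $[0,R^q]\times[0,1]$ by $O(1/R)$ boxes $Q_R(z_0)$. Lemma \ref{moments}(b) and the Borel--Cantelli lemma show that, almost surely as $t\downarrow0$,
\[
\max_x|v(t,x)|=O\big(t^{\gamma/q}\sqrt{\log(1/t)}\big)=o(\omega(t)).
\]
In Regime (i), condition \eqref{atom} forces $m>0$. We can therefore fix a small $\lambda$ and a large $A$ such that $\omega>0$ on $(0,\lambda^q]$ and, with probability at least $3/4$, all of the following hold:
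\begin{itemize}
\item $u(t,x)\le m-\omega(t)/2$ for $0<t\le\lambda^q$;
\item in Regime (i), $u(t,x)\le m/2$ whenever $\min(x,1-x)\le\lambda$;
\item $u\le m+A-1$ on $Q$.
\end{itemize}

Let $\phi:=-A\Psi_{Q\cap\{d\ge\lambda\},j}$ with $100r_j\le\lambda$. This function vanishes up to some time $t_1\in(0,\lambda^q)$. On the above event, $u\le m$ for $t\le t_1$, and $u+\phi\le m-\epsilon$ for $t_1\le t\le T$, with a deterministic $\epsilon>0$. Apply Lemma \ref{shift}, taking first $\mu$ and then $\zeta$ large. We obtain $\PP(\max_Qu^h\le m)\ge1/2$, and \eqref{girs} gives $\PP(M_Q=m)>0$.

Finally, let $\alpha\in(0,\gamma)$ be a noninteger, and put
\[
u_0(x):=\sum_{l\ge1}l^{-1-\alpha}\,\mathsf e_l(\tfrac12)\,\mathsf e_l(x).
\]
The terms with $2^j\le l<2^{j+1}$ have a sum of size $O(2^{-j\alpha})$, so $u_0\in C^\alpha([0,1])$. The numbers $|\mathsf e_l(\frac12)|$ alternate between $0$ and $\sqrt2=\max|\mathsf e_l|$. Hence $m=u_0(\frac12)$, and for small $t$,
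\[
\omega(t)\ge\sum_{l\ge1}l^{-1-\alpha}\,\mathsf e_l(\tfrac12)^2\,(1-e^{-\lambda_lt})\ge c\,t^{\alpha/q}.
\]
So \eqref{atom} holds, and the proof of Theorem \ref{thmC} is complete.\qed

\end{document}
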